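\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\rk}{\mathsf{r}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Ryma}{\R^{\mathrm{(YMA+)}}}
\newcommand{\Rdec}{\R^{\mathrm{(dec)}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof of the Optimality Guarantees for Coded Caching with Offline Users}
\author{Claude}
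\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In hotplug coded caching, all users fill their caches but only some of them later request a file. The optimality theorem of Ma and Tuninetti gives the exact load of this model in six regimes, and states that a baseline scheme is always within a factor of $2$ of optimal. Its known proof imports four converse bounds and a gap lemma, and it yields the factor $2.00884$. This paper gives a short self-contained proof of the whole theorem, with the factor $2$ as stated. The converse bounds are derived together from elementary entropy inequalities for a single symmetrized broadcast. The new step accounts for the information that this broadcast reveals about one file. The factor $2$ also holds for the worst-case load of classical coded caching.
\end{abstract}

\begin{IEEEkeywords}
Coded caching; Offline users; Converse bounds; Exact optimality; Multiplicative gap.
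\end{IEEEkeywords}

\section{Introduction}

Maddah-Ali and Niesen~\cite{MAN} showed that a server can exploit the caches of its users to serve several of them with one coded message. Yu, Maddah-Ali and Avestimehr~\cite{YMA} removed the messages that become redundant when demands repeat. Their scheme (YMA in the following) is optimal under uncoded placement. Coding across files does better when the caches are small~\cite{CFL}.

With no restriction on the placement, the optimal load is known in general only up to a constant factor. The factor $12$ of~\cite{MAN} was lowered to $4$ in~\cite{GR}, to $2.315$ in~\cite{WBW}, and to $2.00884$ in~\cite{YMA2}. The last paper obtains the factor $2$ when the number of files is at least $\K(\K+1)/2$, where $\K$ is the number of users. The two-user case is solved in~\cite{MAN,Tian}.

Ma and Tuninetti~\cite{MT22,MT24} introduced the \emph{hotplug} model, in which only $\A$ of the $\K$ users are active during the delivery. Their optimality theorem~\cite[Theorem~IV.4]{MT24} combines three schemes with four converse bounds quoted from~\cite{MAN,Tian,YMA2}. Its gap statement is deduced from~\cite[Lemma~1]{YMA2}, so the constant actually proved is $2.00884$. Further schemes appear in~\cite{RR}. Tuninetti~\cite{T1,T2} recently simplified and extended the achievability side, by embedding classical schemes in Reed--Solomon and Reed--Muller codes. For the gap, these two papers still rely on~\cite{YMA2} and its constant.

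{\bf This paper proves all seven parts of the optimality theorem, with the factor exactly $2$, using only linear algebra and the basic properties of entropy.}

\subsection{Contributions}
\begin{enumerate}
\item We prove a new converse bound, Theorem~\ref{thm:conv}(b). The inequality $\R\ge s-s(s+1)\M/(2\N)$ follows from~\cite{YMA2} when there are $s$ users and at least $s(s+1)/2$ files. We show that $3s-2$ users and $3s-2$ files suffice. This gives the factor $2$ at once, except for small caches.

\item For small caches, we replace the two-parameter converse of~\cite{YMA2}, and the analysis of its corner points, by one choice of a maximizing index and one completed square. The same choice gives the exact result for many files in two lines.

\item We give a one-paragraph proof for each of the three achievable points.
\end{enumerate}
Several ingredients are due to others. The symmetrization follows~\cite{Tian,YMA2}. Lemma~\ref{lem:chain} is the chain inequality of~\cite[Lemma~1]{WBW} and~\cite{YMA2}, with extra files in the conditioning. Lemma~\ref{lem:han} restates the averaging over users and files in~\cite{YMA2}. The three achievable points are those of~\cite{MT24}, and the second one extends~\cite{CFL}. Viewing them as classical schemes after a change of basis is the approach of~\cite{T1,T2}. To our knowledge, Theorem~\ref{thm:conv}(b) and the factor $2$ for all parameters have not been proved before.

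\subsection{Paper Outline}
Section~\ref{sec:model} defines the model and Section~\ref{sec:base} the baseline scheme. Section~\ref{sec:main} states the results, Section~\ref{sec:ex} illustrates them, and Section~\ref{sec:concl} concludes. Complete proofs are in the appendices. The main work is in Appendix~\ref{app:conv}.

\subsection{Notation Convention}
\begin{itemize}
\item We write $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$, and $Z_\Sc=(Z_i:i\in\Sc)$.
\item $\Omega_\Pc^t$ is the family of $t$-element subsets of $\Pc$. We set $\binom ab=0$ for $b>a$.
\item Throughout, $\mu:=\M/\N$, $\rk:=\min(\A,\N)$, and
\[
L_s(z):=\sum_{k=1}^s(1-kz)=s-\frac{s(s+1)}2\,z .
\]
\end{itemize}

\section{Problem Formulation}\label{sec:model}

An $(\A,\K,\N)$ hotplug system, with $1\le\A\le\K$, has $\N$ independent files $F_1,\dots,F_\N$. Each consists of $\B$ independent uniform symbols of a finite field.
\begin{itemize}
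\item \emph{Placement.} Each of the $\K$ users stores at most $\M\B$ symbols computed from the files, where $0\le\M\le\N$.
\item \emph{Delivery.} A set $\Ic\in\Omega^\A_{[\K]}$ of users becomes active, and user $k\in\Ic$ requests $F_{d_k}$. The server broadcasts a message $X$ of at most $\R\B$ symbols, computed from $\Ic$, the demands and the files.
\item \emph{Decoding.} For every $\Ic$ and all demands, each active user must recover its file from $X$ and its cache.
\end{itemize}
The optimal load $\R^\star(\M)$ is the limit superior, as $\B\to\infty$, of the least feasible $\R$. The classical model is the case $\A=\K$.

We describe schemes for one block of symbols per file, over a field $\FF$ with at least $\K$ elements. To apply them, group the symbols into an extension field and proceed block by block. Leftover symbols of all files are sent uncoded, and $\Ic$ and the demands are sent as a header. These costs vanish as $\B\to\infty$. The points $(\M,\R)=(0,\rk)$ and $(\N,0)$ are trivially achievable. Splitting each file between two schemes (memory sharing) achieves convex combinations of achievable points.

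\section{The Baseline Scheme}\label{sec:base}

The baseline YMA+ of~\cite{MT24} runs the YMA scheme for all $\K$ users. Its load $\Ryma(\M)$ is the lower convex envelope of the points
\begin{equation}\label{eq:yma}
\Big(\frac{\N t}{\K},\,c_t\Big),\qquad
c_t:=\frac{\binom{\K}{t+1}-\binom{\K-\rk}{t+1}}{\binom{\K}{t}},\qquad t=0,\dots,\K .
\end{equation}
It is convenient to compare it with the load of decentralized placement~\cite{YMA},
\[
\Rdec(\M):=\sum_{k=1}^{\rk}(1-\mu)^k .
\]

\begin{thm}[Baseline~\cite{YMA,YMA2,MT24}]\label{thm:base}
For every hotplug system, $\R^\star\le\Ryma\le\Rdec$.
\end{thm}
This result is known. A short proof is included in Appendix~\ref{app:base}.

\section{Main Results}\label{sec:main}

\begin{thm}[Three achievable points~\cite{MT24}]\label{thm:ach}
For every $\K\ge\A$, the following points are achievable, the second one provided that $\N\le\A$:
\[
P_1=\Big(\frac\N\A,\frac{\A-1}2\Big),\qquad
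P_2=\Big(\frac1\A,\frac{\N(\A-1)}\A\Big),\qquad
P_3=\Big(\frac{\N(\A-1)}\A,\frac1\A\Big).
\]
\end{thm}

\begin{rem}[Idea of Theorem~\ref{thm:ach}]
Each user is given a Vandermonde vector of length $\A$. The vectors of the active users always form a basis, and the server works in that basis or its dual. See Appendix~\ref{app:ach}.
\end{rem}

\begin{thm}[Converse bounds]\label{thm:conv}
Every hotplug scheme, for every file length, satisfies:
\begin{enumerate}
\item[(a)] $\R\ge\rk(1-\M)$;
\item[(b)] $\R\ge L_s(\mu)$ for every integer $s\ge1$ with $3s-2\le\rk$;
\item[(c)] $\R\ge L_\A(\mu)$ if $\N\ge\A(\A+1)/2$;
\item[(d)] $\R\ge3/2-\M$ if $\rk\ge2$;
\item[(e)] $2\R\ge\Rdec(\M)$.
\end{enumerate}
\end{thm}

\begin{rem}[Idea of Theorem~\ref{thm:conv}]
Parts (a), (c) and (d) are known~\cite{MAN,YMA2} and take a few lines each. For (b), the broadcast must supply what each of $s$ users still lacks after the earlier caches and files are revealed. We therefore need an upper bound on the joint entropy of their caches. Given the broadcast, a cache determines a file, so whatever the earlier caches say about that file is redundant in the new cache. This gives the required bound, up to an error of $\xi$ per user, where $\xi$ is the information that the broadcast alone carries about one requested file. The other $\rk-s$ users pay for this error, because the broadcast also carries $\xi$ about each of their files. See Appendix~\ref{app:conv}.
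\end{rem}

The next statement is~\cite[Theorem~IV.4]{MT24}, with the items in the same order. It is proved in Appendix~\ref{app:opt}.

\begin{thm}[Optimality guarantees]\label{thm:opt}
For an $(\A,\K,\N)$ hotplug system:
\begin{enumerate}
\item If $\rk=1$, then $\R^\star=\Ryma=1-\mu$.
\item Always, $\R^\star\le\Ryma\le2\R^\star$.
\item If $\A=\N=2$, then $\R^\star=\max\{2-2\M,\ 3/2-\M,\ 1-\M/2\}$. The nontrivial corner points are $(1/2,1)$ and $(1,1/2)$.
\item If $\A=2$ and $\N\ge3$, then $\R^\star=\max\{2-3\mu,\ 1-\mu\}$. The only nontrivial corner point is $(\N/2,1/2)$.
\item If $\N\ge\A(\A+1)/2$, then $\R^\star=\A-\A(\A+1)\mu/2$ for $\M\le\N/\A$.
\item If $\N\le\A$, then $\R^\star=\N(1-\M)$ for $\M\le1/\A$.
\item For $\M\ge\N(1-1/\A)$, we have $\R^\star=1-\mu$.
\end{enumerate}
\end{thm}

\begin{rem}[The classical model]
Taking $\A=\K$ in item~2 lowers the constant of~\cite[Theorem~1]{YMA2} for the worst-case load from $2.00884$ to $2$, for all numbers of users and files. We make no claim about the average load, or about the demand-private model also studied in~\cite{MT24}.
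\end{rem}

\section{Examples}\label{sec:ex}

\subsection{The point $P_2$ for $\A=3$ and $\N=2$}
Let $F_{n,k}$ be the coded symbol of file $n$ assigned to user $k$, who caches $F_{1,k}+F_{2,k}$. Suppose that users $1,2,3$ are active and request files $1,1,2$. The server sends
\[
F_{1,1}-F_{1,2},\quad F_{1,3},\quad F_{2,1},\quad F_{2,2}.
\]
Each file is then known up to one symbol, and each user gets the missing symbol from its cache. The load is $4/3$.

\subsection{The new converse for $\A=\N=13$}
Theorem~\ref{thm:conv}(b) with $s=5$ gives $\R\ge5-15\M/13$. The line with the same intercept in~\cite[Theorem~2]{YMA2} is the weaker $\R\ge5-7\M/6$.

\section{Conclusion}\label{sec:concl}
The optimality guarantees for hotplug caching follow from three short linear schemes and an entropy argument on one broadcast. Accounting for what the broadcast reveals about a single file brings the gap down to the stated factor of $2$. We do not know whether the condition $3s-2\le\rk$ can be relaxed to $2s-1\le\rk$.

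\appendices

\section{Proof of Theorem~\ref{thm:base}}\label{app:base}

\paragraph*{Placement Phase}
Split file $n$ into symbols $F_{n,\Tc}$, $\Tc\in\Omega^t_{[\K]}$. User $k$ caches those with $k\in\Tc$, so $\M=\N t/\K$.

\paragraph*{Delivery Phase}
We use the signed multicast messages of~\cite{SLFR}, written in exterior algebra. Let $E=\FF^\K$, with basis $(\ev_k)$. Regard file $n$ as the linear form on $\bigwedge^tE$ that sends the basis vector $\ev_\Tc$ to $F_{n,\Tc}$. Let $\phi_n$ be the linear form on $E$ with $\phi_n(\ev_k)=1$ if user $k$ is active and requests file $n$, and $\phi_n(\ev_k)=0$ otherwise. Let $\iota_n$ be contraction with $\phi_n$. The linear form $Y=\sum_nF_n\circ\iota_n$ on $\bigwedge^{t+1}E$ satisfies
\[
Y(\ev_\Sc)=\sum_{k\in\Sc\cap\Ic}\pm F_{d_k,\Sc\setminus\{k\}} .
\]
An active user $k\in\Sc$ caches every term but its own, so knowing $Y$ lets it decode. Moreover, $Y$ vanishes on $\bigwedge^{t+1}E_0$, where $E_0=\bigcap_n\ker\phi_n$ has dimension at least $\K-\rk$. Hence $\binom{\K}{t+1}-\binom{\K-\rk}{t+1}$ symbols describe $Y$, and the points~\eqref{eq:yma} are achievable.

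\paragraph*{Performance}
Pascal's rule gives $c_t=\sum_{k=1}^{\rk}\binom{\K-k}{t}/\binom{\K}{t}$. Average the points~\eqref{eq:yma} with the weights $\binom\K t\mu^t(1-\mu)^{\K-t}$. By the binomial theorem the result is $(\M,\Rdec(\M))$, so $\Ryma\le\Rdec$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}

View each file as a vector $F_n\in\FF^\A$. Choose distinct $a_1,\dots,a_\K\in\FF$ and set $\gv_k=(1,a_k,\dots,a_k^{\A-1})$. For every active set $\Ic$, the vectors $(\gv_k)_{k\in\Ic}$ form a basis. In particular, the inner products $F_{n,k}:=\gv_k\cdot F_n$, $k\in\Ic$, determine $F_n$.

\paragraph*{Point $P_1$}
User $k$ caches $F_{n,k}$ for all $n$. For each pair $\{j,k\}\subseteq\Ic$ the server sends $F_{d_j,k}+F_{d_k,j}$. User $k$ then knows $F_{d_k,j}$ for every $j\in\Ic$. The load is $\binom\A2/\A=(\A-1)/2$.

\paragraph*{Point $P_2$}
User $k$ caches $\sum_nF_{n,k}$. If some file is not requested, the server sends the requested files, at load at most $\N-1\le\N(\A-1)/\A$. Otherwise, let $\vv_n\in\FF^\Ic$ be the nonzero indicator vector of the users who request file $n$. For each $n$, the server sends the vector $(F_{n,k})_{k\in\Ic}$ modulo the line spanned by $\vv_n$. This takes $\A-1$ symbols per file. For $n\ne d_k$, the $k$-th entry of $\vv_n$ is $0$, so user $k$ learns $F_{n,k}$. Its cache then gives $F_{d_k,k}$. Since the $k$-th entry of $\vv_{d_k}$ is $1$, this determines the unknown multiple of $\vv_{d_k}$, and hence $F_{d_k}$.

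\paragraph*{Point $P_3$}
User $k$ caches every file modulo the line spanned by $\gv_k$, which takes $\A-1$ symbols per file. Write $F_n=\sum_{j\in\Ic}f_{n,j}\gv_j$. An active user $k$ knows every $f_{n,j}$ with $j\ne k$. The single symbol $\sum_{j\in\Ic}f_{d_j,j}$ therefore gives it the missing coefficient $f_{d_k,k}$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

\subsection{Symmetrization and the chain inequality}

Fix a scheme. Draw uniform permutations $\pi$ of $[\rk]$ and $\sigma$ of $[\N]$, independently of each other and of the files. Let $[\A]$ be the active set. For $k\in[\rk]$, user $\pi(k)$ requests file $\sigma(k)$. Any other active user requests file $1$. Write $X$ for the broadcast, $Z_k$ for the cache of user $\pi(k)$, and $W_n:=F_{\sigma(n)}$.

All entropies below are conditioned on $(\pi,\sigma)$ and measured in files. Thus the $W_n$ are independent with entropy $1$, and they determine the caches. Also $H(X)\le\R$, $H(Z_k)\le\M$, and $W_k$ is a function of $(X,Z_k)$ for $k\in[\rk]$. The random labels give two symmetries.
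\begin{itemize}
\item $H(Z_\Sc,W_\Tc)$ depends only on $|\Sc|$ and $|\Tc|$.
\item $\xi:=I(X;W_k)$ is the same for all $k\in[\rk]$. Indeed, swapping two positions of $[\rk]$ in both $\pi$ and $\sigma$ does not change the demands.
\end{itemize}
For $k\in[\rk]$ and $0\le n<\N$, define
\[
V_k:=(Z_{[k]},W_{[k-1]}),\qquad
h(k,n):=H(W_{n+1}\mid Z_{[k]},W_{[n]}),\qquad
p_k:=h(k,k-1).
\]
By the first symmetry, $h(k,n)$ is non-increasing in $n$. Let $\bar p_k$ be the average of $h(k,n)$ over $k-1\le n\le\N-1$. Then $p_k\ge\bar p_k$, and the chain rule gives
\begin{equation}\label{eq:files}
H(V_k)+(\N-k+1)\,\bar p_k=\N .
\end{equation}

\begin{lem}\label{lem:chain}
If $1\le k\le s\le\rk$ and $\Bc\subseteq[\N]\setminus[s]$, then
\[
H(X\mid V_k,W_\Bc)\ge\sum_{i=k}^s h(i,i-1+|\Bc|).
\]
In particular, $\R\ge p_1+\dots+p_s$.
\end{lem}
\begin{proof}
Since $(X,V_i)$ determines $W_i$,
\[
H(X\mid V_i,W_\Bc)=H(W_i\mid V_i,W_\Bc)+H(X\mid V_i,W_i,W_\Bc).
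\]
The first term on the right equals $h(i,i-1+|\Bc|)$. The second is at least $H(X\mid V_{i+1},W_\Bc)$ if $i<s$, and is nonnegative if $i=s$. Iterate from $i=k$ to $i=s$.
\end{proof}

\subsection{Parts (a), (c) and (d)}

Part (a) is the cut-set bound $\rk=H(W_{[\rk]})\le H(X,Z_{[\rk]})\le\R+\rk\M$. For the other two parts, write $p_k=1-ky_k$, so that $0\le y_k\le1/k$.

\begin{lem}\label{lem:han}
For $k\in[\rk]$, we have $y_1+\dots+y_{k-1}+(\N-k+1)y_k\le\M$.
\end{lem}
\begin{proof}
Put $m_k=H(Z_{[k]}\mid W_{[k-1]})/k$, so that $m_1\le\M$. Since $I(W_k;Z_{[k]}\mid W_{[k-1]})=ky_k$, we have $H(Z_{[k]}\mid W_{[k]})/k=m_k-y_k$. By symmetry, $H(Z_j\mid Z_{[j-1]},W_{[k]})$ is non-increasing in $j$. Its average over $j\le k+1$ is therefore at most its average over $j\le k$. That is, $m_{k+1}\le m_k-y_k$ for $k<\rk$. Hence $m_k\le\M-\sum_{j<k}y_j$. Finally, \eqref{eq:files} gives
\[
km_k=(\N-k+1)(1-\bar p_k)\ge(\N-k+1)ky_k.\qedhere
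\]
\end{proof}

If $\rk\ge2$, the two lemmas give $\R\ge p_1+p_2/2=3/2-y_1-y_2\ge3/2-\M$. This is (d).

Now let $y=y_\ell$ be the largest of $y_1,\dots,y_\rk$, and put $\Delta=\sum_{j<\ell}(y-y_j)\ge0$. Lemma~\ref{lem:han} with $k=\ell$, and Lemma~\ref{lem:chain}, give
\begin{align}
\Delta&\ge\N(y-\mu),\label{eq:Delta}\\
\R&\ge L_n(y)+\sum_{j<\ell}j\,(y-y_j)\qquad\text{for }\ell\le n\le\rk .\label{eq:max}
\end{align}
If $\N\ge\A(\A+1)/2$, then $\rk=\A$, and~\eqref{eq:Delta} and $\Delta\ge0$ imply $\Delta\ge\frac{\A(\A+1)}2(y-\mu)$. Hence $\R\ge L_\A(y)+\Delta\ge L_\A(\mu)$. This is (c).

\subsection{Part (b)}

Fix $s$ with $3s-2\le\rk$.

\paragraph*{Step 1: the remaining users}
Let $0\le b\le\rk-s$ and $\Bc=\{s+1,\dots,s+b\}$. The files are independent, so $I(X;W_\Bc)\ge b\xi$. By Lemma~\ref{lem:chain},
\[
\R\ge I(X;W_\Bc)+H(X\mid V_1,W_\Bc)\ge b\xi+\sum_{i=1}^sh(i,i-1+b).
\]
Average over $b$. For each $i$, this averages the first $\rk-s+1$ terms of the non-increasing sequence whose full average is $\bar p_i$. Since $(\rk-s)/2\ge s-1$, we obtain
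\begin{equation}\label{eq:gain}
\R\ge(s-1)\xi+\sum_{i=1}^s\bar p_i .
\end{equation}

\paragraph*{Step 2: the entropy of the caches}
For $2\le i\le s$, the pair $(X,Z_i)$ determines $W_i$, and $(X,Z_{[i-1]})$ determines $V_{i-1}$. Therefore
\begin{align*}
H(Z_i\mid X,Z_{[i-1]})
&=H(W_i\mid X,Z_{[i-1]})+H(Z_i\mid X,W_i,Z_{[i-1]})\\
&\le H(W_i\mid V_{i-1})+H(Z_i\mid X,W_i)\\
&=p_{i-1}+H(Z_i\mid X)-H(W_i\mid X)\\
&\le p_{i-1}+\M-(1-\xi).
\end{align*}
Summing over $i$, and using $H(Z_1\mid X)\le\M$, we get for $k\in[s]$
\[
H(V_k\mid X)=H(Z_{[k]}\mid X)\le k\M-(k-1)(1-\xi)+\sum_{i<k}p_i .
\]
By Lemma~\ref{lem:chain}, both $\sum_{i<k}p_i$ and $I(X;V_k)=H(X)-H(X\mid V_k)$ are at most $\R-\sum_{i=k}^sp_i$. Since $p_i\ge\bar p_i$,
\begin{equation}\label{eq:loss}
H(V_k)\le k\M-(k-1)(1-\xi)+2\Big(\R-\sum_{i=k}^s\bar p_i\Big).
\end{equation}

\paragraph*{Step 3: induction}
For $1\le k\le s+1$, put
\[
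\delta_k:=\R-L_{k-1}(\mu)-\sum_{i=k}^s\bar p_i ,
\qquad\text{so that}\qquad \delta_{k+1}-\delta_k=\bar p_k-(1-k\mu)\quad(k\le s).
\]
We must show that $\delta_{s+1}\ge0$. In this notation, \eqref{eq:loss} reads
\[
H(V_k)\le\N-(\N-k+1)(1-k\mu)+(k-1)\xi+2\delta_k .
\]
Comparing with~\eqref{eq:files} gives
\begin{equation}\label{eq:rec}
(\N-k+1)\,\delta_{k+1}\ge(\N-k-1)\,\delta_k-(k-1)\xi .
\end{equation}
We claim that $\delta_k\ge(s+1-k)\xi$ for $2\le k\le s+1$. By~\eqref{eq:files}, $\bar p_1\ge1-\mu$. With~\eqref{eq:gain}, this gives $\delta_2\ge\delta_1\ge(s-1)\xi$, which is the case $k=2$. Suppose that the claim holds for some $k$ with $2\le k\le s$. Then $\N\ge3s-2\ge2s\ge k+2$, and~\eqref{eq:rec} gives
\begin{align*}
(\N-k+1)\,\delta_{k+1}
&\ge\big[(\N-k-1)(s+1-k)-(k-1)\big]\xi\\
&=\big[(\N-k+1)(s-k)+\N-2s\big]\xi\\
&\ge(\N-k+1)(s-k)\,\xi .
\end{align*}
This proves the claim. Its case $k=s+1$ is (b).

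\subsection{Part (e)}

The case $\mu=1$ is trivial and the case $\mu=0$ follows from (a), so let $0<\mu<1$. We use twice the identity
\begin{equation}\label{eq:tangent}
2L_n(z)-\Big(\frac1z-1\Big)=\frac{(1-nz)\big((n+1)z-1\big)}{z},
\end{equation}
whose right side is nonnegative for $\frac1{n+1}\le z\le\frac1n$. Let $s\ge1$ be the integer with $\frac1{s+1}\le\mu<\frac1s$.

\paragraph*{Case 1: $\rk\ge3s-2$}
By (b) and~\eqref{eq:tangent},
\[
2\R\ge\frac1\mu-1=\sum_{k\ge1}(1-\mu)^k\ge\Rdec .
\]

\paragraph*{Case 2: $\rk\le3s-3$}
Here $s\ge2$, so $\mu<1/2$ and $\rk\mu/(1-\mu)<3$. Put $w=(1-\mu)^{\rk/2}=e^{-x}$. The bounds $-\ln(1-\mu)\le\mu/(1-\mu)$ and $-\ln(1-\mu)\le2\mu\ln2$, valid for $\mu\le1/2$, give $x\le3/2$ and $x\le\rk\mu\ln2$. On $[0,3/2]$ we have $\sinh x\le x/\ln2$, by convexity and because $\sinh\frac32<2.15<\frac{3}{2\ln2}$. Hence
\begin{equation}\label{eq:w}
1-w^2=2w\sinh x\le2w\,\rk\mu .
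\end{equation}

Take $y$, $\ell$ and $\Delta$ as in~\eqref{eq:Delta} and~\eqref{eq:max}. If $y\le1/(\rk+1)$, then $2\R\ge2L_\rk(y)\ge\rk\ge\Rdec$, and we are done. Otherwise set
\[
\tau=\frac1y-1,\qquad u=\frac\Delta y=\sum_{j<\ell}v_j,\qquad v_j=1-\frac{y_j}y\in[0,1].
\]
Since $\ell y\le1$, we have $0\le u\le\ell-1\le\tau$. Dividing~\eqref{eq:Delta} by $\N y$ and using $\N\ge\rk$ gives
\begin{equation}\label{eq:mem}
1-\mu\le\mu\tau+u/\rk .
\end{equation}
In particular $\tau>0$, since $\tau=0$ would force $u=0$ and $\mu\ge1$.

Next, $2\sum_{j<\ell}jv_j\ge u(u+1)$. Indeed, the partial sums $u_j=v_1+\dots+v_j$ satisfy $u_j\le j$, so
\[
u_j(u_j+1)-u_{j-1}(u_{j-1}+1)=v_j(u_j+u_{j-1}+1)\le2jv_j .
\]
Apply~\eqref{eq:max} and~\eqref{eq:tangent} with $n=\lfloor1/y\rfloor$, which lies between $\ell$ and $\rk$. Using $u\le\tau$, we get
\[
2\R\ge\tau+\frac{u(u+1)}{\tau+1}\ge\tau+\frac{u^2}\tau .
\]
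Finally, by~\eqref{eq:mem}, \eqref{eq:w} and $(w\tau-u)^2\ge0$,
\[
\Rdec=(1-w^2)\,\frac{1-\mu}\mu
\le(1-w^2)\Big(\tau+\frac u{\rk\mu}\Big)
\le(1-w^2)\tau+2wu
\le\tau+\frac{u^2}\tau\le2\R .
\]
This proves (e).\hfill$\square$

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

Theorem~\ref{thm:conv}(b) with $s=1$ gives $\R^\star\ge1-\mu$ for every system. If $\rk=1$, then $\Rdec=1-\mu$, so Theorem~\ref{thm:base} gives item~1. Theorems~\ref{thm:base} and~\ref{thm:conv}(e) give item~2.

In each remaining item, memory sharing between the points listed below attains the listed bounds with equality. The letters refer to Theorem~\ref{thm:conv}.
\begin{center}
\begin{tabular}{cll}
\hline
Item & Achievable points (Theorem~\ref{thm:ach}) & Converse\\
\hline
3 & $(0,2),\ P_2,\ P_1,\ (2,0)$ & (a), (d), and (b) with $s=1$\\
4 & $(0,2),\ P_1,\ (\N,0)$ & (c), and (b) with $s=1$\\
5 & $(0,\A),\ P_1$ & (c)\\
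6 & $(0,\N),\ P_2$ & (a)\\
7 & $P_3,\ (\N,0)$ & (b) with $s=1$\\
\hline
\end{tabular}
\end{center}
This completes the proof.\hfill$\square$

\end{document}
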